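# BDF2 needs no step-ratio restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stability theory of the variable-step BDF2 method for stiff problems assumes a bound on the ratio of adjacent steps. The best known bound is about 4.8645. We show that no bound is needed. For every maximal monotone operator on a Hilbert space and every time grid, BDF2 has a decreasing Lyapunov functional whose coefficients do not depend on the grid. This gives convergence to the nonlinear semigroup and an energy dissipation law for all semiconvex gradient flows. We also prove that BDF2 is A-stable with constant one on every grid, and that it converges with second order for stiff semilinear equations. For the Allen–Cahn equation, this removes both ratio conditions of Liao, Tang and Zhou.

## 1. Introduction

### 1.1 The method

Let $0=t_0<t_1<\dots<t_N$ be any grid. Put $\tau_n=t_n-t_{n-1}$, $\tau=\max_n\tau_n$, $r_1=0$, and $r_n=\tau_n/\tau_{n-1}$ for $n\ge2$. For a sequence $(u_n)$ write $v_n=(u_n-u_{n-1})/\tau_n$ and $v_0=0$. The BDF2 derivative, started with one backward Euler step, is

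$$Du_n=v_n+\frac{r_n}{1+r_n}(v_n-v_{n-1}),\qquad n\ge1 .$$

For $n\ge2$ this is the derivative at $t_n$ of the quadratic interpolating $u_{n-2},u_{n-1},u_n$. With

$$\theta_n=\frac{r_n}{1+2r_n}\in[0,\tfrac12),\qquad \gamma_n=(1-\theta_n)\tau_n,$$

the definition has the two equivalent forms

$$v_n=\theta_nv_{n-1}+(1-\theta_n)Du_n, \tag{1}$$

$$u_n-\gamma_nDu_n=u_{n-1}+\theta_n\tau_nv_{n-1}. \tag{2}$$

For any sequence $(f_n)$, define averages $\bar f_n$ and weights $\omega_{nj}$ by

$$\bar f_n=\theta_n\bar f_{n-1}+(1-\theta_n)f_n,\qquad \sum_{k=1}^n\tau_k\bar f_k=\sum_{j=1}^n\omega_{nj}f_j .$$

This averaging is the discrete orthogonal convolution of [11, 14]. By (1), the solution of $Du_n=f_n$ is $u_0+\sum_j\omega_{nj}f_j$.

The weights $\omega_{nj}$ are positive and increasing in $n$ for $n\ge j$, and zero for $n<j$. Since $\bar f_k$ is a convex combination of $f_1,\dots,f_k$ and $\theta_k<\frac12$,

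$$\sum_j\omega_{nj}=t_n,\qquad \omega_{nj}\le2\tau,\qquad \sum_j\omega_{nj}f_j\le\sum_{k=1}^n\tau_k\max_{j\le k}f_j\quad(f_j\in\mathbb R). \tag{3}$$

### 1.2 Previous results

Grigorieff [8] found the classical zero-stability threshold $1+\sqrt2$ for the ratios $r_n$. For stiff problems, stability has been proved under the following conditions.

| Problem | Condition on the ratios | Reference |
|---|---|---|
| Linear parabolic | at most 1.868 | Becker [1] |
| Semilinear parabolic | at most 1.91 | Emmrich [6] |
| Monotone potential operators | close to 1, slowly varying | Emmrich [7] |
| Phase-field energy laws, diffusion | below 3.561 | Chen et al. [3], Liao–Tang–Zhou [13], Liao–Zhang [14] |
| Phase-field energy laws, diffusion | below 4.8645 | Liao et al. [12], Zhang–Zhao [18] |
| Allen–Cahn maximum principle | below $1+\sqrt2$ | Liao–Tang–Zhou [13] |

Liao, Tang and Zhou ask whether their two conditions are optimal. The bounds $4.8645$ and $1+\sqrt2$ are still the ones used in recent work [17], although experiments suggest that larger ratios are harmless [9, 13].

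Li and Liao [11] proved stability on arbitrary grids for *nonstiff* ordinary differential equations. They require $\tau\le1/(4L)$ and obtain a factor $e^{4Lt}$, where $L$ is the Lipschitz constant of the whole right-hand side. To my knowledge, no stiffness-independent stability theorem on arbitrary grids was known, even for the heat equation.

### 1.3 Results

**No theorem below assumes a bound on the step ratios.**

Let $H$ be a real Hilbert space with norm $|\cdot|$. In Theorems 1 and 2, $A$ is a possibly nonlinear and multivalued operator such that $A+\ell I$ is maximal monotone for some $\ell\ge0$. Fix $u_0\in\operatorname{dom}A$ and $\xi\in Au_0$. By (2), the scheme

$$p_n:=Du_n\in-Au_n,\qquad n\ge1, \tag{4}$$

is uniquely solvable if $\ell\tau<1$. For $\ell=0$ this is no condition. Define

$$R_0=|\xi|^2,\qquad R_n=\tfrac12\big(R_{n-1}+|p_n|^2\big)+\ell\tau_n|v_n|^2 .$$

**Theorem 1 (nonlinear stability).** *Every solution of (4) satisfies*

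$$\max\{|p_n|^2,|v_n|^2\}\le R_n\le R_{n-1}+2\ell\tau_n|v_n|^2,\qquad n\ge1 .$$

*In particular, if $\ell=0$, then on every grid $R_n$ is nonincreasing, $|p_n|\le|\xi|$, and $|u_n-u_m|\le|\xi|\,|t_n-t_m|$.*

**Theorem 2 (convergence and energy law).**

*(a) Let $u$ solve $u'\in-Au$ with $u(0)=u_0$. If $\ell\tau\le\frac14$, then*

$$|u_n-u(t_n)|\le\sqrt{12\,t_n\tau}\;e^{4\ell t_n}|\xi| .$$

*(b) Let $E+\frac\ell2|\cdot|^2$ be proper, convex and lower semicontinuous, with subdifferential $A+\ell I$. If $\ell\tau\le\frac23$, then $\widehat E_n=E(u_n)+\frac\tau2R_n$ satisfies*

$$\widehat E_n+\big(1-\tfrac32\ell\tau\big)\tau_n|v_n|^2\le\widehat E_{n-1}.$$

*In particular, $E(u_n)\le E(u_0)+\frac\tau2|\xi|^2$ for all $n$.*

Part (a) needs no regularity beyond $u_0\in\operatorname{dom}A$. Its rate is the one obtained by Crandall and Liggett [4] for backward Euler, and by Matthes and Plazotta [15] for constant-step BDF2 applied to gradient flows.

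Part (b) covers the total variation and $p$-Laplace flows with $\ell=0$, and the Allen–Cahn equation with $\ell=1$. It covers the Cahn–Hilliard equation in $H^{-1}$ with $\ell=1/(4\varepsilon^2)$. Section 7 shows that a correction of order $\tau|\xi|^2$ is unavoidable in this generality.

**Theorem 3 (A-stability on every grid).** *Let $A$ be linear and maximal monotone, and let $Du_n+Au_n=f_n$.*

*(a) For every $u_0\in H$,*

$$|u_n|\le|u_0|+\sum_{j=1}^n\omega_{nj}|f_j| .$$

*(b) If $A$ is also self-adjoint and $u_0\in\operatorname{dom}A^{1/2}$, then*

$$|A^{1/2}u_n|^2\le|A^{1/2}u_0|^2+2\sum_{j=1}^n\omega_{nj}|f_j|^2 .$$

Every coefficient in (a) is optimal, as $A=0$ shows. Skew-adjoint operators are allowed in (a).

**Theorem 4 (second order).** *Assume one of the following:*

- *$A$ is linear and maximal monotone, and $X=H$;*
- *$A\ge I$ is self-adjoint, and $X=\operatorname{dom}A^{1/2}$ with $\|x\|_X=|A^{1/2}x|$.*

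*Let $u\in C^3([0,T];X)$ take values in $\operatorname{dom}A$ and solve $u'+Au=F(t,u)$. Suppose each $F(t,\cdot):X\to H$ is $L$-Lipschitz on the ball*

$$\mathcal B=\{x:\|x\|_X\le1+\max_t\|u(t)\|_X\}.$$

*There are constants $\tau_*,C>0$, depending only on $T$, $L$ and $\|u\|_{C^3([0,T];X)}$, with the following property. On every grid in $[0,T]$ with $\tau\le\tau_*$, the scheme*

$$Du_n+Au_n=F(t_n,u_n),\qquad u_0=u(0),$$

*has a unique solution in $\mathcal B$, and $\max_n\|u_n-u(t_n)\|_X\le C\tau^2$.*

Taking $H=H^s(\mathbb T^d)$ with $s>d/2$, the first case covers smooth solutions of reaction–diffusion and cubic Schrödinger equations. The second covers the Cahn–Hilliard equation and, on divergence-free fields, the Navier–Stokes equations.

Finally, consider the scheme of [13] for the periodic Allen–Cahn equation $u_t=\varepsilon^2\Delta u+u-u^3$ in dimension $d$:

$$Du_n=\varepsilon^2\Lambda_hu_n+u_n-u_n^3 . \tag{5}$$

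Here $\Lambda_h$ is the central difference Laplacian with mesh width $h$. The scheme is uniquely solvable for $\tau<1$. Put $K=2+2d\varepsilon^2/h^2$.

**Theorem 5 (Allen–Cahn).**

*(a) If $\tau\le\frac23$, the energy law of Theorem 2(b) holds with $\ell=1$ for the discrete Ginzburg–Landau energy.*

*(b) Suppose $\|u_0\|_\infty\le1$ and*

$$\frac{\tau_n^2}{\tau_n+\tau_{n-1}}\le\frac1{4K}\qquad(n\ge2).$$

*Then $\|u_n\|_\infty\le1$ for all $n$. In particular, $\tau\le1/(4K)$ suffices.*

*(c) Let $u$ be a smooth solution on $[0,T]$, and let $u_0$ be the grid restriction of $u(0)$. There are $c_*,C>0$, depending only on $u$, $\varepsilon$, $T$ and the domain, such that $\max\{\tau,h\}\le c_*$ implies*

$$\max_{t_n\le T}\|u_n-u(t_n)\|_\infty\le C(\tau^2+h^2).$$

On uniform grids, the condition in (b) is $\tau\le1/(2K)$, exactly as in [13]. Part (c) also removes the coupling between $\tau$ and $h$ in the error estimate of [13].

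The usual energy arguments test the scheme with $u_n$ or $u_n-u_{n-1}$. We instead write BDF2 as a convex combination of trapezoidal rules over all the intervals $[t_m,t_n]$. We then use monotonicity between $u_n$ and every earlier value.

## 2. An inequality for the BDF2 derivative

Call a finite list of nonnegative weights, not all zero, **doubling** if each weight is at least the sum of its predecessors. A *doubling average* is a weighted average with such weights.

**Lemma 6.** *For each $n\ge2$ there are doubling weights $w_1,\dots,w_{n-1}$, depending only on the grid, with the following property. For any $u_0,\dots,u_n\in H$, put $p_m=Du_m$ and*

$$\Gamma_m=|p_n|^2-|p_m|^2-\frac{2\langle p_n-p_m,u_n-u_m\rangle}{t_n-t_m}.$$

*Then $\sum_{m=1}^{n-1}w_m\Gamma_m\le0$.*

**Proof.** In this proof set $p_0=p_1$, which also defines $\Gamma_0$. The index $m$ ranges over $0,\dots,n-1$, and $j,k,l$ range over $1,\dots,n-1$.

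*Step 1: weights.* Let $y_m=t_n-t_m$, and introduce the arithmetic and harmonic means

$$a_k=\frac{y_{k-1}+y_k}2,\qquad h_k=\frac{y_{k-1}y_k}{a_k}.$$

They satisfy $0<y_k<h_k<a_k<y_{k-1}$. Set $\pi_0=1$ and define $\pi_k$ successively by

$$\sum_{m\le k}\pi_m(y_m-h_k)=0 . \tag{6}$$

For $m<k$ we have $y_m-h_k>h_k-y_k>0$. Hence $\pi_k>\sum_{m<k}\pi_m$, and the weights $\pi_m$ are doubling.

*Step 2: coordinates.* Let $P_0=P_1$ be the linear interpolant of $u_0,u_1$. For $2\le i\le n$, let $P_i$ be the quadratic interpolant of $u_{i-2},u_{i-1},u_i$. Then $u_i=P_i(t_i)$ and $p_i=P_i'(t_i)$ for $0\le i\le n$.

The difference $P_k-P_{k+1}$ vanishes at $t_{k-1}$ and $t_k$. So, in the variable $y=t_n-t$, there are $s,x_k\in H$ with

$$P_n=u_n-yp_n+y^2s,\qquad P_k-P_{k+1}=\Big(\frac{y^2}{a_k}-2y+h_k\Big)x_k .$$

Evaluate $P_m=P_n+\sum_{k\ge m}(P_k-P_{k+1})$ and its derivative at $t_m$. This gives

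$$p_n-p_m=2y_ms+2\sum_{k\ge m}\Big(\frac{y_m}{a_k}-1\Big)x_k,$$

$$e_m:=u_n-u_m-\frac{y_m}2(p_n+p_m)=\sum_{l\ge m}(y_m-h_l)x_l .$$

By (6), $\sum_m\pi_me_m=0$. This is the representation of BDF2 by trapezoidal rules.

Since $-\Gamma_m=\frac2{y_m}\langle p_n-p_m,e_m\rangle$, the vector $s$ drops out of the weighted sum:

$$-\sum_m\pi_m\Gamma_m=2\sum_{k,l}(B_{kl}+B_{lk})\langle x_k,x_l\rangle, \tag{7}$$

where

$$B_{kl}=\sum_{m\le\min(k,l)}\pi_m\Big(\frac1{y_m}-\frac1{a_k}\Big)(h_l-y_m).$$

*Step 3: a sum of squares.* Let $k\le l$. By (6), $B_{lk}=\sum_{m\le k}\pi_m(h_k/y_m-1)$. Therefore

$$B_{kl}+B_{lk}=\alpha_k+\beta_kh_kh_l,$$

where

$$\alpha_k=\sum_{m\le k}\pi_m\Big(\frac{y_m}{a_k}-2+\frac{h_k}{y_m}\Big)=\frac1{a_k}\sum_{m\le k}\frac{\pi_m}{y_m}(y_m-y_k)(y_m-y_{k-1}),$$

$$\beta_k=\frac1{h_k}\sum_{m\le k}\pi_m\Big(\frac1{y_m}-\frac1{a_k}\Big)=\frac1{h_k}\sum_{m\le k}\frac{\pi_m}{y_m}\Big(\frac{y_m}{y_k}-1\Big)^2 .$$

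For the last equality, add $y_k^{-2}$ times (6) to the sum and use $1/a_k+h_k/y_k^2=2/y_k$.

In the two rightmost expressions, each summand is nonnegative and nondecreasing in $k$. The factors $1/a_k$ and $1/h_k$ are increasing. With $\alpha_0=\beta_0=0$, both sequences $(\alpha_k)$ and $(\beta_k)$ are thus nondecreasing. Now (7) becomes

$$-\sum_m\pi_m\Gamma_m=2\sum_j(\alpha_j-\alpha_{j-1})\Big|\sum_{k\ge j}x_k\Big|^2+2\sum_j(\beta_j-\beta_{j-1})\Big|\sum_{k\ge j}h_kx_k\Big|^2\ge0 .$$

*Step 4: the starting term.* From $p_0=p_1$ and $u_1-u_0=\tau_1p_1$ we get

$$y_0\Gamma_0=y_1\Gamma_1+\tau_1|p_n-p_1|^2\ge y_1\Gamma_1 .$$

Take $w_1=\pi_1+\pi_0y_1/y_0$ and $w_m=\pi_m$ for $m\ge2$. Then $\sum_{m\ge1}w_m\Gamma_m\le\sum_{m\ge0}\pi_m\Gamma_m\le0$. These weights are doubling because $w_1\le\pi_0+\pi_1$. ∎

## 3. Monotone operators and gradient flows

### Proof of Theorem 1

Put $S_n=\sum_{k=1}^n\tau_k|v_k|^2$ and

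$$z_0=|\xi|^2,\qquad z_n=|p_n|^2-2\ell S_n\quad(n\ge1),\qquad M_n=R_n-2\ell S_n .$$

Then $M_0=z_0$ and $M_n=\frac12(M_{n-1}+z_n)$. We prove by induction that

$$z_n\le M_{n-1}\qquad(n\ge1). \tag{8}$$

First we record a consequence of the induction hypothesis.

$(\ast)$ *If (8) holds for the indices $1,\dots,k$, then every doubling average of $z_0,\dots,z_k$ is at most $M_k$.*

This is clear for $k=0$. For $k\ge1$, the last normalized weight $w$ is at least $\frac12$. By induction on $k$, the average is at most $wz_k+(1-w)M_{k-1}$. This is at most $M_k$ because $z_k\le M_{k-1}$.

For $n=1$, monotonicity of $A+\ell I$ and $v_1=p_1$ give $\langle p_1+\xi,p_1\rangle\le\ell S_1$. Hence $|p_1|^2-|\xi|^2\le2\ell S_1$, which is (8).

For $n\ge2$ and $1\le m<n$, monotonicity and the Cauchy–Schwarz inequality give

$$\frac{\langle p_n-p_m,u_n-u_m\rangle}{t_n-t_m}\le\ell\,\frac{|u_n-u_m|^2}{t_n-t_m}\le\ell(S_n-S_m).$$

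Thus $\Gamma_m\ge z_n-z_m$. By Lemma 6, with $w_0=0$, the number $z_n$ is at most a doubling average of $z_0,\dots,z_{n-1}$. Now $(\ast)$ proves (8).

It follows that $z_n\le M_n\le M_{n-1}$, that is,

$$|p_n|^2\le R_n\le R_{n-1}+2\ell\tau_n|v_n|^2 .$$

By (1) and $\theta_k<\frac12$, the vector $v_n$ is a doubling average of $p_1,\dots,p_n$. Jensen's inequality, $S_m\le S_n$ and $(\ast)$ give $|v_n|^2\le M_n+2\ell S_n=R_n$. ∎

### Proof of Theorem 2(a)

It suffices to treat $n=N$, since the grid can be truncated. Put $B=e^{2\ell t_N}|\xi|$. Theorem 1 gives

$$R_n\le(1-2\ell\tau_n)^{-1}R_{n-1}\le e^{4\ell\tau_n}R_{n-1},$$

so $|p_n|,|v_n|\le B$. The exact solution is Lipschitz on $[0,t_N]$, with $|u'(t)|\le e^{\ell t}|\xi|\le B$ almost everywhere [2, Chapter III].

We shift the grid so that the $p_n$ become slopes of a polygon. Define backwards

$$c_N=0,\qquad c_{n-1}=\theta_n(\tau_n+c_n).$$

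Then $0\le c_n\le\tau$ and $c_0=0$. Set $T_n=t_n+c_n$ and $U_n=u_n+c_nv_n$. By (1),

$$T_n-T_{n-1}=(1-\theta_n)(\tau_n+c_n)>0,\qquad U_n-U_{n-1}=(T_n-T_{n-1})p_n .$$

Let $U$ be the piecewise linear interpolant of the points $(T_n,U_n)$. It satisfies $U(0)=u_0$ and $U(t_N)=u_N$. On $(T_{n-1},T_n)$ we have $U'=p_n$. We also have $|U-u_n|\le2\tau B$ there, since this holds at both endpoints. Almost everywhere on that interval,

$$\begin{aligned}\frac12\frac d{dt}|U-u|^2&=\langle p_n-u',u_n-u\rangle+\langle p_n-u',U-u_n\rangle\\&\le\ell|u_n-u|^2+4\tau B^2\\&\le2\ell|U-u|^2+8\ell\tau^2B^2+4\tau B^2\le2\ell|U-u|^2+6\tau B^2 .\end{aligned}$$

Gronwall's inequality gives $|u_N-u(t_N)|^2\le12\,\tau t_NB^2e^{4\ell t_N}$. ∎

### Proof of Theorem 2(b)

The subgradient inequality at $u_n$ reads

$$E(u_n)-E(u_{n-1})\le-\tau_n\langle p_n,v_n\rangle+\tfrac\ell2\tau_n^2|v_n|^2 .$$

Let $q_n=2v_n-p_n$, so that $\langle p_n,v_n\rangle=|v_n|^2-\frac14(|q_n|^2-|p_n|^2)$. By (1),

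$$q_n=2\theta_nv_{n-1}+(1-2\theta_n)p_n,$$

which is a convex combination. Theorem 1 and (8) give

$$|q_n|^2-|p_n|^2\le2\theta_n(R_{n-1}-|p_n|^2)\le2\theta_n(M_{n-1}-z_n)\le2(M_{n-1}-M_n).$$

Since $M_{n-1}-M_n\ge0$, we may replace $\tau_n$ by $\tau$ in its coefficient:

$$E(u_n)-E(u_{n-1})\le-\big(1-\tfrac12\ell\tau\big)\tau_n|v_n|^2+\tfrac\tau2(M_{n-1}-M_n).$$

Substituting $M_{n-1}-M_n=R_{n-1}-R_n+2\ell\tau_n|v_n|^2$ completes the proof. ∎

## 4. Linear equations

Put $\rho_n=r_n^2/(1+2r_n)$. For $n\ge2$, direct calculation gives

$$\gamma_n+\rho_n\tau_{n-1}=\tau_n,\qquad \rho_n(1+\rho_n)\tau_{n-1}^2=\gamma_n^2 . \tag{9}$$

**Lemma 7.** *Fix $j\ge1$ and $\lambda\in i\mathbb R$. Let $g_{j-1}=1$, $g_j=(1+\gamma_j\lambda)^{-1}$, and*

$$(1+\gamma_n\lambda)g_n=g_{n-1}+\sigma_n(g_{n-1}-g_{n-2})\qquad(n>j),$$

*where $0\le\sigma_n\le\rho_n$. Then $|g_n|\le|g_{n-1}|$ for all $n\ge j$.*

**Proof.** The case $\lambda=0$ is trivial. By conjugation and rescaling of time, assume $\lambda=i$. We show by induction that $g_n\ne0$ and that

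$$W_n:=1-g_{n-1}/g_n=\alpha_n-i\beta_n\qquad(\alpha_n,\beta_n\in\mathbb R)$$

satisfies

$$0\le2\alpha_n\le|W_n|^2\le\tau_n\beta_n . \tag{10}$$

The middle inequality says $|1-W_n|\ge1$, which is the assertion.

At $n=j$ we have $W_j=-i\gamma_j$, and (10) holds. For the induction step write $W=W_{n-1}=\alpha-i\beta$, $\sigma=\sigma_n$ and $\gamma=\gamma_n$. From (10), $0\le\beta\le|W|\le\tau_{n-1}$.

The number $Z=1+\sigma W$ has real part at least one. Hence $g_n=Zg_{n-1}/(1+i\gamma)\neq0$ and $W_n=(\sigma W-i\gamma)/Z$. It follows that

$$\begin{aligned}|Z|^2\alpha_n&=\sigma\alpha+\sigma^2|W|^2+\gamma\sigma\beta\ge0,\\ |Z|^2\beta_n&=\gamma+\sigma\beta+\gamma\sigma\alpha\ge\gamma+\sigma\beta,\\ |Z|^2|W_n|^2&=\gamma^2+2\gamma\sigma\beta+\sigma^2|W|^2 .\end{aligned}$$

The induction hypothesis and (9) give

$$|Z|^2(|W_n|^2-2\alpha_n)=\gamma^2-2\sigma\alpha-\sigma^2|W|^2\ge\gamma^2-\rho_n(1+\rho_n)\tau_{n-1}^2=0$$

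and

$$|Z|^2|W_n|^2\le(\gamma+\sigma\tau_{n-1})(\gamma+\sigma\beta)\le\tau_n|Z|^2\beta_n .$$

This proves (10). ∎

### Proof of Theorem 3(a)

We use von Neumann's inequality [16], applied to the Cayley transform of the complexified operator. It states that if $A$ is linear and maximal monotone, and $g$ is rational and bounded on the closed right half-plane, then $\|g(A)\|\le\sup_{\lambda\in i\mathbb R}|g(\lambda)|$.

By (2), the scalar equation $Du_n+\lambda u_n=f_n$ is

$$(1+\gamma_n\lambda)u_n=(1+\rho_n)u_{n-1}-\rho_nu_{n-2}+\gamma_nf_n,$$

with $\rho_1=0$. Write its solution as $u_n=Q_n(\lambda)u_0+\sum_jG_{nj}(\lambda)f_j$. The rational functions $Q_n$ and $G_{nj}$ are bounded at infinity, and their poles lie among the points $-1/\gamma_k$. Also $G_{nj}(0)=\omega_{nj}$.

Lemma 7 with $j=1$ and $\sigma_n=\rho_n$ gives $|Q_n|\le1$ on $i\mathbb R$.

For fixed $j$, put $g_n=G_{nj}(\lambda)/\omega_{nj}$ for $n\ge j$. Then $g_j=(1+\gamma_j\lambda)^{-1}$. For $n>j$ we have $\omega_{nj}=(1+\rho_n)\omega_{n-1,j}-\rho_n\omega_{n-2,j}$. So $g_n$ satisfies the recurrence of Lemma 7 with

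$$\sigma_n=\rho_n\,\omega_{n-2,j}/\omega_{nj}\in[0,\rho_n].$$

Here $\sigma_{j+1}=0$, so we are free to set $g_{j-1}=1$. Thus $|G_{nj}|\le\omega_{nj}$ on $i\mathbb R$. Von Neumann's inequality gives $\|Q_n(A)\|\le1$ and $\|G_{nj}(A)\|\le\omega_{nj}$. ∎

### Proof of Theorem 3(b)

By the spectral theorem, it suffices to treat a scalar $A=\lambda>0$. By (1), $v_n=\bar f_n-\lambda\bar u_n$. Set $\bar u_0=u_0$ and

$$V_n=\max\{|u_n|,|\bar u_n|,|u_n-\bar u_n|\}.$$

Write $\theta=\theta_n$, $z=\lambda\tau_n$, $\phi=\tau_n\bar f_n$ and $b=1+(1-\theta)z\ge1+z/2$. Solving one step gives

$$\begin{aligned}b\,u_n&=u_{n-1}-\theta z\bar u_{n-1}+\phi,\\ b\,\bar u_n&=(1-\theta)u_{n-1}+\theta\bar u_{n-1}+(1-\theta)\phi,\\ b\,(u_n-\bar u_n)&=\theta\big(u_{n-1}-(1+z)\bar u_{n-1}+\phi\big).\end{aligned}$$

For $c\ge0$, the triangle inequality gives $|u_{n-1}-c\bar u_{n-1}|\le\max\{1,c\}V_{n-1}$. Hence

$$V_n\le\kappa V_{n-1}+\frac{2|\phi|}{2+z},\qquad \kappa=\frac{\max\{2,1+z\}}{2+z}.$$

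Since $1-\kappa^2\ge2z/(2+z)^2$, the Cauchy–Schwarz inequality yields $V_n^2\le V_{n-1}^2+2|\phi|^2/z$. Equivalently,

$$\lambda V_n^2\le\lambda V_{n-1}^2+2\tau_n|\bar f_n|^2 .$$

Sum over the steps, using $V_0=|u_0|$ and Jensen's inequality $\sum_{k\le n}\tau_k|\bar f_k|^2\le\sum_j\omega_{nj}|f_j|^2$. ∎

## 5. Proof of Theorem 4

Compose $F(t,\cdot)$ with the radial retraction onto $\mathcal B$. This retraction is 2-Lipschitz in any normed space, so the resulting map $\tilde F$ is globally $2L$-Lipschitz. Put $c=\max\{T,2\}$ and assume $16cL^2\tau\le1$.

One step of the scheme with $\tilde F$ is

$$u_n=(I+\gamma_nA)^{-1}\big(u_{n-1}+\theta_n\tau_nv_{n-1}+\gamma_n\tilde F(t_n,u_n)\big).$$

The norm of $\gamma_n(I+\gamma_nA)^{-1}:H\to X$ is at most $\tau$ in the first case and $\sqrt\tau$ in the second. Both are at most $\sqrt{c\tau}$. The right-hand side is therefore a contraction in $X$, and this modified scheme has a unique solution.

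The truncation error $\eta_n=u'(t_n)-Du(t_n)$ satisfies the standard interpolation bounds

$$\|\eta_1\|_X\le\tfrac12\tau_1\max\|u''\|_X,\qquad \|\eta_n\|_X\le\tfrac16\tau_n(\tau_n+\tau_{n-1})\max\|u'''\|_X\quad(n\ge2).$$

By (3),

$$\sum_j\omega_{nj}\|\eta_j\|_X\le\delta:=\tau^2\Big(\max\|u''\|_X+\tfrac T3\max\|u'''\|_X\Big).$$

The error $e_n=u_n-u(t_n)$ solves

$$De_n+Ae_n=\eta_n+\big[\tilde F(t_n,u_n)-\tilde F(t_n,u(t_n))\big],\qquad e_0=0 .$$

We estimate the two forcing terms separately. For $\eta_n$, use Theorem 3(a) in the norm of $X$. This is valid in the second case because $G_{nj}(A)$ commutes with $A^{1/2}$. For the bracket, use Theorem 3(a) and Cauchy–Schwarz in the first case, and Theorem 3(b) in the second. We obtain

$$\|e_n\|_X^2\le2\delta^2+8cL^2\sum_j\omega_{nj}\|e_j\|_X^2 .$$

By (3), the numbers $\mu_n=\max_{j\le n}\|e_j\|_X^2$ satisfy $\mu_n\le2\delta^2+8cL^2\sum_{k\le n}\tau_k\mu_k$. Since $8cL^2\tau\le\frac12$, the discrete Gronwall inequality gives

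$$\mu_n\le2\delta^2e^{16cL^2T}.$$

For small $\tau$ this is at most one. Then $u_n\in\mathcal B$, and $u_n$ solves the original scheme. Any solution in $\mathcal B$ also solves the modified scheme, which gives uniqueness. ∎

## 6. Proof of Theorem 5

**(a)** In the discrete $L^2$ inner product, (5) is the scheme (4) for

$$E(u)=-\tfrac{\varepsilon^2}2\langle\Lambda_hu,u\rangle+\tfrac14\langle(1-u^2)^2,1\rangle .$$

Since $E+\frac12|\cdot|^2$ is convex, Theorem 2(b) applies with $\ell=1$.

**(b)** As in [10, 13], we bound an auxiliary combination of two successive values. Here the combination is an extrapolation by a fixed length of time.

Let $\Phi(u)$ be the right-hand side of (5), and let $\mathcal C=\{u:\|u\|_\infty\le1\}$. We need two facts.

1. If $u\in\mathcal C$ and $0\le s\le1/K$, then $u+s\Phi(u)\in\mathcal C$. Indeed, $I+s\Phi$ has an entrywise nonnegative Jacobian on $\mathcal C$ and fixes the constants $\pm1$.
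2. If $s\ge0$ and $u-s\Phi(u)\in\mathcal C$, then $u\in\mathcal C$. Indeed, $\Phi(u)$ is negative at a maximum of $u$ above $1$, and positive at a minimum below $-1$.

Put $\sigma=1/(2K)$ and $\hat u_n=u_n+\sigma v_n$. We show by induction that $u_n,\hat u_n\in\mathcal C$. For $n=1$, fact 2 gives $u_1\in\mathcal C$. Since $v_1=\Phi(u_1)$, fact 1 gives $\hat u_1\in\mathcal C$.

For $n\ge2$ let $a=r_n/(1+r_n)$. The hypothesis says $a\tau_n\le\sigma/2$, so $\theta_n\tau_n\le\sigma$. The right-hand side of (2) therefore lies on the segment between $u_{n-1}$ and $\hat u_{n-1}$. Fact 2 gives $u_n\in\mathcal C$.

With $c=1-a\tau_n/\sigma\ge\frac12$, the equation $(1+a)v_n-av_{n-1}=\Phi(u_n)$ is equivalent to

$$(a+c)\,\hat u_n=a\,\hat u_{n-1}+c\Big(u_n+\frac\sigma c\Phi(u_n)\Big).$$

Since $\sigma/c\le1/K$, fact 1 and convexity give $\hat u_n\in\mathcal C$.

**(c)** For a grid function with discrete Fourier expansion $g=\sum_kg_ke^{ik\cdot x}$, let $\|g\|_W=\sum_k|g_k|$. This norm dominates the maximum norm and is submultiplicative. Hence $F(g)=g-g^3$ is Lipschitz on $W$-balls, uniformly in $h$.

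The operator $A=-\varepsilon^2\Lambda_h$ is diagonal in the Fourier basis, with nonnegative eigenvalues. Applying Theorem 3(a) to each mode and summing shows that it holds in the $W$-norm.

The $W$-norm of the restriction of a smooth function is at most the sum of the moduli of its Fourier coefficients. So $u$ and its first three time derivatives are bounded in $W$, uniformly in $h$. The symbols of $\Lambda_h$ and $\Delta$ differ by at most $h^2|k|^4/12$, so the spatial truncation error is $O(h^2)$ in $W$.

The first case of the proof in Section 5 now applies in this norm, with $\delta=O(\tau^2+h^2)$. The solution it produces is the unique solution of (5). ∎

## 7. Limits of the results

**The energy correction is necessary.** Take $H=\mathbb R$, $E(x)=\max\{x,-x/2\}$ and $u_0=2\tau_1$. Then $\xi=1$, $u_1=\tau_1$ and $v_1=-1$. Fix $\tau_2=\tau$ and let $\tau_1\to0$. For small $\tau_1$ we have $p_2=\frac12$ and $v_2=(1-3\theta_2)/2\to-\frac14$. Hence $E(u_2)-E(u_0)\to\tau/8$. The term $\frac\tau2|\xi|^2$ in Theorem 2(b) is therefore optimal up to a factor of at most four.

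**The stiff operator cannot depend arbitrarily on time.** Consider $u'+\lambda(t)u=0$ with alternating steps $\tau_{2k-1}=\delta$ and $\tau_{2k}=\tau$. Choose $\lambda\ge0$ with $\lambda(t_{2k-1})=6/\tau$ and $\lambda(t_{2k})=0$. As $\delta\to0$, (1) gives $u_{2k}\to(-2)^ku_0$. So BDF2 does not have the stronger nonautonomous stability property of Dahlquist, Liniger and Nevanlinna [5]. In particular, no argument using only $\langle Du_n,u_n\rangle\le0$ could prove Theorem 3(a).

**There is no conflict with the zero-stability threshold.** Classical zero-stability allows perturbations of $u_1-u_0$ that are unrelated to $\tau_1$. In Theorem 3, such a perturbation of size $\epsilon$ is a residual of size $\epsilon/\tau_1$. Solver and rounding errors must therefore be small relative to the current step. Li and Liao [11] make the same distinction between the two notions of stability in the nonstiff case.

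We do not claim that the rate in Theorem 2(a) is optimal. Second-order convergence for quasilinear equations, and schemes with extrapolated nonlinear terms, are not treated here.
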